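\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The prescribed curvature problem is NP-hard]{The prescribed curvature problem on the sphere and on the disc is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} \textit{Nirenberg's problem asks which functions $K$ on the round sphere are the Gauss curvature of a conformal metric. We show that this question is NP-hard. This holds already for polynomials $K$ that have the sign of the height function and only two critical points, and for which the answer is stable under perturbation. The analogous problem on the disc with geodesic boundary is NP-hard as well. Thus, unless $\mathrm P=\mathrm{NP}$, no condition that can be tested in polynomial time is both necessary and sufficient. The proof rests on an unconditional result: for an explicit class of functions $K$, existence and non-existence of solutions are governed by an equilibrium problem for finitely many point charges in the plane.}

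\medskip
\noindent\textbf{Keywords.} Conformal geometry, Nirenberg's problem, Kazdan--Warner identity, computational complexity.

\section{Background and results}

\subsection{Prescribed curvature}
Let $S^2\subset\R^3$ be the unit sphere, with coordinates $X=(X_1,X_2,X_3)$ and area element $d\sigma$. The metric $e^{2u}g_{S^2}$ has Gauss curvature $K$ if and only if
\begin{equation}\label{1.1}
 -\Delta_{S^2}u+1=Ke^{2u}\ \hbox{ on }S^2.
\end{equation}
Nirenberg's problem is to characterize the functions $K$ for which \eqref{1.1} has a solution $u\in C^2(S^2)$. On the unit disc $B$ one prescribes the Gauss curvature $f$ together with the geodesic curvature $j$ of the boundary, which leads to
\begin{equation}\label{1.2}
 -\Delta u=fe^{2u}\ \hbox{ in }B,\qquad \frac{\partial u}{\partial\nu}+1=je^u\ \hbox{ on }\partial B.
\end{equation}

On some surfaces the corresponding question has a short answer. On the projective plane, by a result of Moser \cite{Mo}, it is necessary and sufficient that $K$ is positive somewhere. On a flat torus, Kazdan and Warner \cite{KW} showed that a function $K\not\equiv0$ is admissible exactly when it changes sign and has negative mean. A criterion of this kind for \eqref{1.1} has been sought for more than fifty years.

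\subsection{Obstructions and existence criteria}
Every solution of \eqref{1.1} satisfies the identity
\begin{equation}\label{1.3}
 \int_{S^2}(YK)\,e^{2u}d\sigma=0
\end{equation}
for each conformal vector field $Y$; see \cite{KW} and Bourguignon--Ezin \cite{BE}. In particular, $K=X_3$ is not admissible. Chen and Li \cite{CL} found further obstructions for rotationally symmetric $K$. Under a non-degeneracy assumption they obtained a necessary and sufficient condition within that class.

In the other direction, Chang and Yang \cite{CY1,CY2} gave sufficient conditions in terms of the critical points of $K$, their Morse indices, and the sign of $\Delta K$ at these points. Conditions of this type also come from degree theory \cite{CGY,An} and from a flow \cite{St1}. For \eqref{1.2}, following the blow-up analysis of Jevnikar et al.\ \cite{JLMR}, Ruiz \cite{Ru} and Struwe \cite{St2} gave criteria in terms of the function $j+\sqrt{j^2+f}$, with $j$ extended harmonically. The case $f<0$ is studied in \cite{LRR}. For particular functions $K$, solutions have been found with computer assistance \cite{Pl}.

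A wide gap remains between the obstructions and the existence results. The general criteria on both sides share one feature, however. For a polynomial $K$, deciding whether $YK$ has a sign for some $Y$, or counting critical points by index and by the sign of $\Delta K$, is a problem of real algebraic geometry in a fixed number of variables. Such problems can be solved in time polynomial in the size of $K$; see \cite{BPR}. Here and below a polynomial is given by the full list of its coefficients, written in binary.

\subsection{Main results}
We show that the gap cannot be closed by criteria with this feature, unless $\mathrm P=\mathrm{NP}$. Let $A$ be an $N\times N$ matrix with entries in $\{0,1\}$. An \emph{exact cover} for $A$ is a vector $s\in\{0,1\}^N$ with $As=(1,\dots,1)$. Deciding whether an exact cover exists is NP-complete \cite{Ka}. (A rectangular matrix can be made square by repeating rows or adding zero columns.)

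\begin{theorem}\label{thm1.1}
There is an algorithm which, given $A$, computes in time polynomial in $N$ a polynomial $K_A\in\Z[X_1,X_2,X_3]$, even in $X_2$, with the following properties.

i) On $S^2$ the function $K_A$ has the sign of $X_3$. It has exactly two critical points, and both are non-degenerate.

ii) If $A$ has no exact cover, then \eqref{1.1} has no solution for any $K$ with $\|K-K_A\|_{C^2(S^2)}\le1$.

iii) If $A$ has $r\ge1$ exact covers, then \eqref{1.1} has at least $r$ solutions for every such $K$. If $K$ is even in $X_2$, these solutions may be chosen even in $X_2$.
\end{theorem}

\begin{corollary}\label{cor1.2}
It is NP-hard to decide whether \eqref{1.1} is solvable for a given integer polynomial $K$. It is also NP-hard to decide whether \eqref{1.2} is solvable for $j=0$ and a given rational function $f$. For either problem the following holds.

i) Unless $\mathrm P=\mathrm{NP}$, no necessary and sufficient condition for solvability can be tested in polynomial time.

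ii) Unless $\mathrm{NP}=\mathrm{coNP}$, there is no complete system of obstructions in which an obstruction can be written down in polynomial space and verified in polynomial time.
\end{corollary}

Theorem \ref{thm1.1} itself involves no assumption from complexity theory. By part i), every $K_A$ has the same critical point structure as the non-admissible function $X_3$, so no count of critical points can tell the cases ii) and iii) apart. Nevertheless such a polynomial, of degree at most $N^C$, can admit $2^{N-1}$ solutions. To see this, let $A$ have one column of ones and all other columns zero.

Our construction needs $K$ to change sign. It says nothing about the complexity of \eqref{1.1} for $K>0$, or of \eqref{1.2} for $f,j>0$.

\subsection{Point charges}
Let $n\ge2$ be an integer. A \emph{configuration of size $n$} consists of points $q_i\in\C$ and half-strips
\begin{equation*}
 V_i=\{\xi\in\C;\ \Re\xi\ge\alpha_i,\ |\Im\xi-\beta_i|\le\omega_i\},\qquad 1\le i\le k\le n,
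\end{equation*}
where $|q_i|,|\alpha_i|,|\beta_i|\le n$, $0\le\omega_i\le n$, and $|q_i-q_l|\ge1/n$ for $i\ne l$. Set $\Gamma(z)=z/|z|^2$. For a non-empty set $I\subset\{1,\dots,k\}$ and $i\in I$ let
\begin{equation*}
 F_i(I)=\sum_{l\in I\setminus\{i\}}\Gamma(q_i-q_l)
\end{equation*}
be the Coulomb force on the charge at $q_i$. We call $I$ a \emph{weak equilibrium} if $\dist(F_i(I),V_i)\le1/n$ for all $i\in I$. We call $I$ a \emph{strict equilibrium} if for all $i\in I$ the disc of radius $1/n$ around $F_i(I)$ lies in $V_i$.

\begin{theorem}\label{thm1.3}
There is an absolute constant $C$ with the following property. For each configuration of size $n$ there are a number $\delta\ge n^{-C}$ and an explicit function $\phi$, even in $X_2$ and with $\|\phi\|_{C^3(S^2)}\le n^C$, such that the following holds whenever $\|Ke^{-\phi}-X_3\|_{C^2(S^2)}\le\delta$.

i) If \eqref{1.1} has a solution, then there is a weak equilibrium.

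ii) Each strict equilibrium gives rise to a solution of \eqref{1.1}, which is even in $X_2$ if $K$ is. Different strict equilibria give different solutions.

iii) If $\dist(0,V_i)\ge1/n$ for all $i$, then $K$ has exactly two critical points, and both are non-degenerate.
\end{theorem}

Part i) concerns all solutions. No bound on the area, the energy, or the Morse index is assumed.

\subsection{Outline}
The function $K$ is built in Section 2. It increases steeply from the south pole to the north pole, except on tiny rectangles that correspond to the points $q_i$. On these, $\nabla\log K$ takes values near a multiple of $V_i$. In Section 3 we use \eqref{1.3} to force any solution to concentrate on some of the rectangles. Local versions of \eqref{1.3} then show that each occupied rectangle carries one sphere and that the forces balance. Section 4 gives the converse; the negative curvature near the south pole pays for as many spheres as are needed. In Section 5 we encode exact covers as equilibria and pass to polynomials.

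Several ingredients have a history. That blow-up points of Liouville equations balance like point charges goes back to Nagasaki and Suzuki \cite{NS}. Solutions with many bubbles were constructed in \cite{BP,DKM,EGP}. Bubbles caused by a small positive part of $K$ were studied by Borer, Galimberti and Struwe \cite{BGS} and by del Pino and Rom\'an \cite{DR}. For quantization by Pohozaev identities, and for the symmetrization in Lemma \ref{lemma3.3}, see \cite{Li,OS}. We cannot quote these results, since the number of bubbles is unbounded here and all constants must be controlled in terms of $n$. The encoding in Section 5 is in the spirit of hardness proofs for spin systems \cite{Ba}. Computability theory was applied to a geometric existence problem by Nabutovsky \cite{Na}. We know of no earlier hardness result for \eqref{1.1} or \eqref{1.2}.

\section{Preliminaries}

In Sections 2--4 we fix a configuration of size $n$. The letters $c,C>0$ denote absolute constants. We write $f\lesssim g$, or $f=O_n(g)$, if $|f|\le n^Cg$. We let $L$ be a fixed integer power of $n$. The constants $c,C$ will not depend on the exponent, which we choose so large that $L$ exceeds each of the finitely many bounds $n^C$ that occur. Set
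\begin{equation*}
 \Lambda=4L^2,\qquad P=L^6,\qquad b=L^{-4},\qquad a=L^{-10}.
\end{equation*}

\subsection{Coordinates}
Away from the poles we use the conformal coordinate $z=x+iy\in\C/2\pi i\Z$ given by
\begin{equation*}
 X(z)=(\cos y,\ \sin y,\ \sinh x)/\cosh x .
\end{equation*}
Then $d\sigma=dz/\cosh^2x$, where $dz=dx\,dy$. The field $\partial_x$ is conformal on $S^2$, with $\partial_xX_3=1-X_3^2$, and the reflection in $X_2$ is $z\mapsto\bar z$. We regard Euclidean gradients $\nabla=(\partial_x,\partial_y)$ as complex numbers. For a finite signed measure $\mu$, with total variation $\|\mu\|$, let
\begin{equation*}
 G\mu(X)=-\frac1{2\pi}\int\log|X-X'|\,d\mu(X'),\qquad \NN\mu(z)=-\frac1{2\pi}\int\log|z-z'|\,d\mu(z')
\end{equation*}
be its spherical and its planar potential. A bounded function $u$ solves \eqref{1.1} if and only if $\mu=Ke^{2u}d\sigma$ satisfies $\mu(S^2)=4\pi$ and $u-G\mu$ is constant.

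Let $z_*=1+i\pi/2$ and $U_+=B_{1/2}(z_*)$, and let $U$ be the union of $U_+$ and its mirror image. From
\begin{equation*}
 |X(z)-X(z')|^2=\frac{4|\sinh((z-z')/2)|^2}{\cosh x\cosh x'}
\end{equation*}
we see that the kernels of $G$ and $\NN$ differ by a smooth function on the closure of $U_+\times U_+$.

\subsection{The curvature functions}
Let $p_i=z_*+L^{-2}q_i$, and define the rectangles
\begin{equation*}
 D_i=p_i+[-3a,3a]\times[-2b,2b],\qquad Q_i=p_i+[0,2a]\times[-b,b].
\end{equation*}
We call the $D_i$ and their mirror images the \emph{cores}, and we denote their union by $D$. Let
\begin{equation*}
 h(t)=t^2-t^3/3,\qquad \Phi_0(x)=\log\tanh x+Ph(\tanh x).
\end{equation*}
On $U$ we have $cP\le\Phi_0'\le CP$ and $|\Phi_0''|\le CP$. Set $P_i=\Phi_0'(\Re p_i)$.

Fix an even, piecewise polynomial function $\gamma\in C^4(\R)$ with rational coefficients, non-increasing on $[0,\infty[$, with $\gamma=1$ on $[0,1]$ and $\gamma=0$ on $[2,\infty[$. Define
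\begin{equation}\label{2.1}
 \begin{split}
 \phi_i(p_i+z)={}&-(P_i-\Lambda\alpha_i)\,x\,\gamma\Big(\frac xa\Big)\gamma\Big(\frac yb\Big)\\
 &+\Lambda\,\gamma\Big(\frac x{2b}\Big)\gamma\Big(\frac y{2b}\Big)\Big(\beta_iy-\frac{2b\omega_i}{\pi}\cos\frac{\pi y}{2b}\Big).
 \end{split}
\end{equation}
These functions are supported in the disjoint balls $B_{6b}(p_i)\subset B_{1/4}(z_*)$. The function of Theorem \ref{thm1.3} is
\begin{equation*}
 \phi=Ph(X_3)+\sum_i\big(\phi_i(z)+\phi_i(\bar z)\big).
\end{equation*}
It satisfies
\begin{equation}\label{2.2}
 |\phi-Ph(X_3)|\le1,\qquad\|\phi\|_{C^2}\le CL^{16},\qquad\|\phi\|_{C^3}\le CL^{26}.
\end{equation}
Let $\KK(\delta)$ be the set of all functions $K=(X_3+E)e^\phi$ with $\|E\|_{C^2(S^2)}\le\delta$. This set is invariant under reflection in $X_2$. Hence each statement below about $U_+$ has a mirror image, which we use without comment.

\begin{lemma}\label{lemma2.1}
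Let $K\in\KK(L^{-7})$. Then $K>0$ on $U$, and $\Phi=\log K$ has the following properties.

i) On $U_+$ we have $|\partial_x\Phi|\le CP$, $|\partial_y\Phi|\lesssim L^2$, and $|\nabla^2\Phi|\le CL^{16}$. On $U_+\setminus D$ we have $\partial_x\Phi\ge cP$.

ii) On $D_i$ we have $\dist(\nabla\Phi,\Lambda V_i)\le C$.

iii) On the left side of $Q_i$ we have $\partial_x\Phi=\Lambda\alpha_i+O(1)$, and on its right side $\partial_x\Phi\ge cP$. On its upper and lower sides $\partial_y\Phi=\Lambda(\beta_i\pm\omega_i)+O(1)$, respectively.
\end{lemma}

\begin{proof}
On $U_+$ we have $\Phi=\Phi_0+\sum\phi_i+\log(1+E/X_3)$, and the last term is $O(L^{-7})$ in $C^2$. The first summand in \eqref{2.1} is supported in $D_i$. Its $x$-derivative is $O(P)$, and its $y$-derivative is $O(Pa/b)=O(1)$. The second summand has gradient $O_n(L^2)$. This gives i).

On $D_i$ the cut-off factors in the second summand equal $1$. Let $\gamma_1(t)=(t\gamma(t))'$. In coordinates centered at $p_i$ we find
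\begin{align*}
 \partial_x\Phi&=\Lambda\alpha_i+(P_i-\Lambda\alpha_i)\big(1-\gamma_1(x/a)\gamma(y/b)\big)+O(1),\\
 \partial_y\Phi&=\Lambda\big(\beta_i+\omega_i\sin(\pi y/2b)\big)+O(1).
\end{align*}
Since $P_i>\Lambda\alpha_i$, $\gamma_1\le1$, $\gamma_1(0)=1$, and $\gamma_1(2)=0$, claims ii) and iii) follow.
\end{proof}

\subsection{Normalization}
If $u$ solves \eqref{1.1} and $M$ is a M\"obius transformation, then $u\circ M+\frac12\log\det dM$ solves the equation for $K\circ M$. We use this freedom to move the extrema of $K$ to the poles.

\begin{lemma}\label{lemma2.2}
i) For each $K\in\KK(L^{-34})$ there is a M\"obius transformation $M$ such that $K\circ M\in\KK(L^{-7})$ has non-degenerate critical points at both poles.

ii) Suppose that both poles are critical points of $K\in\KK(L^{-7})$. Then $\partial_xK>0$ away from $D$ and the poles. Moreover,
\begin{equation}\label{2.3}
 \partial_xK\ge cL|K|\ \hbox{ on }\{1-X_3^2\ge L^{-5}\}\setminus U.
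\end{equation}
\end{lemma}

\begin{proof}
i) Near the poles, $\log|K|$ differs from $\log|X_3|+Ph(X_3)$ by $O(L^{-34})$ in $C^2$. The latter function has a maximum at each pole, with Hessian at most $-P$. So $K$ has a non-degenerate critical point within distance $CL^{-34}$ of each pole. Choose $M$ mapping the poles to these points, with $\|M-id\|_{C^3}\le CL^{-34}$. By \eqref{2.2} we have $\|\phi\circ M-\phi\|_{C^2}\le CL^{-8}$, and the claim follows.

ii) Now the differential of $E$ vanishes at the poles, so that $|\partial_xE|\le CL^{-7}(1-X_3^2)$. Outside $U$ we have $\phi=Ph(X_3)$. Since $th'(t)\ge t^2$ on $[-1,1]$ and $PL^{-7}=L^{-1}$, we obtain
\begin{align*}
 e^{-\phi}\partial_xK&=\partial_xE+(1-X_3^2)\big(1+P(X_3+E)h'(X_3)\big)\\
 &\ge\tfrac12(1-X_3^2)(1+PX_3^2).
\end{align*}
On the other hand, $e^{-\phi}|K|\le|X_3|+L^{-7}$. Hence $\partial_xK\ge c\sqrt P|K|$ where $|X_3|\le1/2$, and $\partial_xK\ge cP(1-X_3^2)|K|$ where $|X_3|\ge1/2$. This gives \eqref{2.3}. On $U\setminus D$ we use Lemma \ref{lemma2.1}.
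\end{proof}

\section{Concentration}

The aim of this section is the following result.

\begin{proposition}\label{prop3.1}
Suppose that both poles are critical points of $K\in\KK(L^{-7})$ and that \eqref{1.1} has a solution $u$. Then there is a weak equilibrium.
\end{proposition}

Let $\mu=Ke^{2u}d\sigma$, and set
\begin{equation*}
 m=\mu(D)>0,\qquad m_i=\mu(D_i),\qquad m'=\mu(U\setminus D).
\end{equation*}
After a reflection we may assume that $\max_im_i\ge m/(2n)$.

\subsection{Bounds for the mass}
The global Kazdan--Warner identity controls everything in terms of the mass of the cores.

\begin{lemma}\label{lemma3.2}
We have
\begin{equation*}
 m'\lesssim L^{-4}m,\qquad\int_U|\nabla\Phi|\,d\mu\lesssim L^2m,\qquad\|\mu\|\lesssim L(1+m).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma2.1} and \ref{lemma2.2} we have $\partial_xK\ge0$ outside $D$ and $\partial_xK\ge-n^CL^2K$ on $D$. Thus \eqref{1.3} with $Y=\partial_x$ gives
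\begin{equation}\label{3.1}
 \int_{S^2}|\partial_xK|e^{2u}d\sigma\lesssim L^2m.
\end{equation}
The first two bounds follow from this and Lemma \ref{lemma2.1}.i).

Since $\mu(S^2)=4\pi$, for the last bound it suffices to estimate the negative part of $\mu$. By \eqref{2.3} and \eqref{3.1}, its mass on $\{1-X_3^2\ge L^{-5}\}$ is $O_n(Lm)$. Near the north pole $K$ is positive. Near the south pole we use the argument of Keller and Osserman \cite{Os}.

On the cap $\{X_3<-1/2\}$ the function $v=u+\frac12\log|K|$ satisfies $\Delta_{S^2}v\ge e^{2v}-CP$. Let $\eta=-X_3-1/2$. At a maximum point of $v+\log\eta$ we have $e^{2v}\le CP+C\eta^{-2}$. Therefore $\eta^2|K|e^{2u}=\eta^2e^{2v}\le CP$ on the whole cap. The remaining neighborhood of the south pole has area at most $CL^{-5}$, and so it carries mass at most $CL$.
\end{proof}

\subsection{A local Kazdan--Warner identity}
Let $B_i=B_{5b}(p_i)$. Note that $\mu(B_i)\le m_i+m'\le2m$.

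\begin{lemma}\label{lemma3.3}
There is a vector field $\FF$ on $B_{4b}(p_i)$ with
\begin{equation}\label{3.2}
 \FF=\frac{L^2}\pi\sum_{l\ne i}m_l\,\Gamma(q_i-q_l)+O_n\big(L(1+m)\big)
\end{equation}
such that every smooth vector field $Y$ supported in $B_{4b}(p_i)$ satisfies
\begin{equation}\label{3.3}
 \begin{split}
 \int\big(\Div Y&+Y\cdot(\nabla\Phi-\FF)\big)\,d\mu\\
 &=\frac1{2\pi}\int_{B_i}\int_{B_i}\big(Y(z)-Y(z')\big)\cdot\Gamma(z-z')\,d\mu(z)\,d\mu(z').
 \end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u-\log\cosh x$, so that $d\mu=e^{\Phi+2v}dz$ on $U$. Define $\FF$ by
\begin{equation*}
 -2\nabla v(z)=\frac1\pi\int_{B_i}\Gamma(z-z')\,d\mu(z')+\FF(z).
\end{equation*}
Since $u-G\mu$ is constant, we have
\begin{equation*}
 \FF(z)=\frac1\pi\int_{U_+\setminus B_i}\Gamma(z-z')\,d\mu(z')+O(\|\mu\|).
\end{equation*}
The part of $\mu$ outside the cores contributes $O(m'/b)=O_n(m)$ to this integral. For $z'\in D_l$ with $l\ne i$ we have
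\begin{equation*}
 \Gamma(z-z')=L^2\Gamma(q_i-q_l)+O_n(bL^4),\quad\hbox{where }bL^4=1.
\end{equation*}
Together with Lemma \ref{lemma3.2} this proves \eqref{3.2}. To obtain \eqref{3.3}, expand the identity $\int\Div(Ye^{\Phi+2v})\,dz=0$ and symmetrize the double integral, using that $\Gamma$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3.1}]
Let $0\le\chi\le1$ be a smooth function supported in $B_{4b}(p_i)$, with $\chi=1$ on $B_{3b}(p_i)\supset D_i$ and $|\nabla\chi|\le C/b$.

i) First take $Y=\chi(z)(z-p_i)$ in \eqref{3.3}. Then $|Y|\le4b$ and $|\nabla Y|\le C$. The integrand on the right is bounded, and it equals $1$ on $D_i\times D_i$. Hence the right-hand side is $m_i^2/(2\pi)+O(mm')$. By Lemma \ref{lemma3.2} and \eqref{3.2}, the left-hand side is $2m_i+O_n(L^{-2}m(1+m))$. Thus
\begin{equation}\label{3.4}
 |m_i(m_i-4\pi)|\lesssim L^{-2}m(1+m)\quad\hbox{for all }i.
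\end{equation}
For the largest of the $m_i$ we have $m\le2nm_i$, and \eqref{3.4} gives $|m_i-4\pi|\lesssim L^{-2}(1+m_i)$. So this mass is $4\pi+O_n(L^{-2})$, and $m\lesssim1$. Using \eqref{3.4} again, we see that every $m_l$ lies within $O_n(L^{-2})$ of $0$ or of $4\pi$. The set $I=\{l;\ m_l>2\pi\}$ is therefore non-empty, and for $i\in I$ formula \eqref{3.2} becomes
\begin{equation*}
 \FF=\Lambda F_i(I)+O_n(L).
\end{equation*}

ii) Now let $i\in I$ and take $Y=\chi e$ with a constant unit vector $e$. The term $\Div Y$ vanishes on $D_i$, the integrand on the right of \eqref{3.3} vanishes on $D_i\times D_i$, and both are bounded by $C/b$. Since $m'/b\lesssim1$, we obtain
\begin{equation*}
 \int\chi\nabla\Phi\,d\mu=m_i\Lambda F_i(I)+O_n(L).
\end{equation*}
By Lemma \ref{lemma2.1}.ii) and convexity of $V_i$, the integral over $D_i$ lies within $O(1)$ of $m_i\Lambda V_i$. By Lemma \ref{lemma2.1}.i), the integral over the complement of $D_i$ has non-negative real part, and its imaginary part is $O_n(L^2m')=O_n(1)$. Translation to the right maps $V_i$ into itself. We conclude that $\dist(F_i(I),V_i)\lesssim L^{-1}$, which is at most $1/n$ by our choice of $L$.
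\end{proof}

\section{Existence}

\subsection{A single bubble}
In this subsection we identify $\R^2\cup\{\infty\}$ with a unit sphere by stereographic projection, so that $d\sigma=4(1+|\zeta|^2)^{-2}d\zeta$. The first spherical harmonics are the two components of $Z=2\zeta/(1+|\zeta|^2)$ and the function $Z_3=(1-|\zeta|^2)/(1+|\zeta|^2)$. Let $\ell=\log(1+|\zeta|^2)$.

\begin{lemma}\label{lemma4.1}
Suppose that $\theta=\|W-1\|_{L^{3/2}(S^2)}\le c$. Then there is a unique small triple $(\varphi,\kappa,\tau)\in W^{2,5/4}(S^2)\times\R\times\R^2$, with $\varphi$ orthogonal to the first spherical harmonics, such that
\begin{equation}\label{4.1}
 -\Delta_{S^2}\varphi+1+\kappa+\tau\cdot Z=We^{2\varphi-2\kappa\ell}.
\end{equation}
It depends continuously on $W$, and
\begin{equation}\label{4.2}
 \|\varphi\|_{C^0}+|\kappa|\le C\theta,\qquad\Big|\tau-\frac3{4\pi}\int(W-1)Z\,d\sigma\Big|\le C\theta^2.
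\end{equation}
The measure $\nu=We^{2\varphi-2\kappa\ell}d\sigma$ has mass $4\pi(1+\kappa)$. If $\tau=0$ and $W$ is bounded with compact support in $\R^2$, then
\begin{equation}\label{4.3}
 \nu=4We^{2\varphi(\infty)}e^{2\NN\nu}d\zeta.
\end{equation}
\end{lemma}

\begin{proof}
We have $W^{2,5/4}\hookrightarrow C^0$, and $\kappa\mapsto e^{-2\kappa\ell}$ is analytic with values in $L^{15/2}$ for $|\kappa|<1/15$. So the difference of the two sides of \eqref{4.1} is a smooth function of $(\varphi,\kappa,\tau,W)$ with values in $L^{5/4}$. It vanishes at $(0,0,0,1)$, and there its derivative in the first three variables is
\begin{equation*}
 (\varphi,\kappa,\tau)\mapsto(-\Delta_{S^2}-2)\varphi+\kappa(1+2\ell)+\tau\cdot Z.
\end{equation*}
Since $\ell$ is a strictly decreasing function of $Z_3$, it is orthogonal to $Z$, while $\int\ell Z_3\,d\sigma\ne0$. Hence the derivative is an isomorphism, and the implicit function theorem gives the solution and the first bound in \eqref{4.2}. Testing \eqref{4.1} with $Z$ gives the second bound. Testing with $1$ gives the mass.

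If $\tau=0$, the function $v=\varphi-(1+\kappa)\ell$ satisfies $-\Delta v=\nu=4We^{2v}d\zeta$ on $\R^2$. Then $v-\NN\nu$ is harmonic and tends to $\varphi(\infty)$ at infinity. So it is constant, and \eqref{4.3} follows.
\end{proof}

\subsection{A fixed point argument}
We now combine many such bubbles.

\begin{proposition}\label{prop4.2}
Let $K\in\KK(L^{-7})$ and let $I$ be a strict equilibrium. Then \eqref{1.1} has a solution $u$ for which $Ke^{2u}d\sigma$ gives $D_i$ mass larger than $2\pi$ exactly when $i\in I$. If $K$ is even in $X_2$, then $u$ may be chosen even.
\end{proposition}

\begin{proof}
Let $\tilde I$ index the cores $D_i$, $i\in I$, and their mirror images, so that $2\le|\tilde I|\le2n$. Let $\Omega$ be the complement in $S^2$ of these cores. We consider the set $\mathcal X$ of all tuples $\big(\rho,(\mu_i,\xi_i,t_i)_{i\in\tilde I}\big)$ with the following properties:
\begin{itemize}
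\item $\rho\in L^\infty(\Omega)$ satisfies $-e^P\le\rho\le1$ and $\|\rho\|_{L^1}\le50n$, and $\rho\ge0$ where $K>0$;
\item $\mu_i\ge0$ is a measure on $D_i$ with $\big|\|\mu_i\|-4\pi\big|\le L^{-2}$;
\item $\xi_i\in Q_i$ and $-P\le t_i\le-P/10$.
\end{itemize}
We identify $\rho$ with the measure $\rho\,d\sigma$. The set $\mathcal X$ is convex, and it is compact and metrizable in the weak-$*$ topology. We construct a map of $\mathcal X$ into itself, marking the new values by a hat. The number $\varepsilon_i=e^{t_i}$ will be the scale of the bubble at $\xi_i$. It is smaller than any fixed negative power of $L$.

i) \emph{The bubbles.} On $D_i$ let
\begin{equation*}
 g_i=G\Big(\rho+\sum_l\mu_l\Big)-\NN\mu_i-\log\cosh x,\qquad H_i=Ke^{2g_i}.
\end{equation*}
The function $G\mu_i-\NN\mu_i$ is smooth on $D_i$, with derivatives up to second order bounded by $C$. The positive part of $\rho$ is at most $1$, and its negative part is supported at distance at least $c$ from $D_i$. As in the proof of Lemma \ref{lemma3.3} it follows that
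\begin{equation}\label{4.4}
 |g_i|\lesssim\log L,\qquad\|g_i\|_{C^{1,1/2}}\le L^C,\qquad2\nabla g_i=-\Lambda F_i(I)+O_n(1).
\end{equation}
By Lemma \ref{lemma2.1}.i), the oscillation of $\log H_i$ on $D_i$ is at most $CPa+n^CL^2b\le1$.

Let $W_i(\zeta)=H_i(\xi_i+\varepsilon_i\zeta)/H_i(\xi_i)$ if $\xi_i+\varepsilon_i\zeta\in D_i$, and let $W_i(\zeta)=0$ otherwise. Since $\dist(\xi_i,\partial D_i)\ge a$, for all $\zeta\in\R^2$ we have $0\le W_i\le e$ and
\begin{equation*}
 |W_i-1|\le L^C\varepsilon_i|\zeta|,\qquad\big|W_i-1-\varepsilon_i\zeta\cdot\nabla\log H_i(\xi_i)\big|\le L^C(\varepsilon_i|\zeta|)^{3/2}.
\end{equation*}
The function $|\zeta|^{3/2}$ is integrable on the sphere. So Lemma \ref{lemma4.1} applies with $\theta\le L^C\varepsilon_i$ and yields $(\varphi_i,\kappa_i,\tau_i)$ and a measure $\nu_i$. For each $e\in\R^2$ we have $\int(\zeta\cdot e)Z\,d\sigma=2\pi e$. Thus \eqref{4.2} and \eqref{4.4} give
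\begin{equation}\label{4.5}
 \frac{2\tau_i}{3\varepsilon_i}=\nabla\log H_i(\xi_i)+O(L^C\varepsilon_i^{1/2})=\nabla\Phi(\xi_i)-\Lambda F_i(I)+O_n(1).
\end{equation}

Let $\hat\mu_i$ be the image of $\nu_i$ under $\zeta\mapsto\xi_i+\varepsilon_i\zeta$. It is supported in $D_i$, and its mass $4\pi(1+\kappa_i)$ lies in the required range. For $|z-\xi_i|\ge a/2$ its density is at most $C\varepsilon_i|z-\xi_i|^{-3}\le1$. Hence $|G\hat\mu_i|\le C\log L$ on $\Omega$.

ii) \emph{The exterior.} On $\Omega$ let $w=G(\rho+\sum_l\hat\mu_l)$. The kernel of $G$ is bounded from below, so $w\le n^C\log L$. It is also integrable, so the mean of $w$ over the cap $\{X_3\le-0.9\}$ is at least $-Cn$.

On this cap we have $h(X_3)\ge1$. Moreover, $h(X_3)\le2/3$ where $K>0$, and $h(X_3)\le4/3$ everywhere. Using \eqref{2.2}, and Jensen's inequality on the cap, we find
\begin{equation*}
 -e^{1.35P}\le Ke^{2w}\le e^{0.7P}\ \hbox{ on }\Omega,\qquad-e^{1.4P}\le\int_\Omega Ke^{2w}d\sigma\le-e^{0.98P}.
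\end{equation*}
We can therefore define $\lambda\in\R$ by
\begin{equation}\label{4.6}
 e^{2\lambda}\int_\Omega Ke^{2w}d\sigma=4\pi-\sum_l\|\hat\mu_l\|,
\end{equation}
because the right-hand side lies in $[-9\pi n,-\pi]$. We get $-1.4P\le2\lambda\le-0.97P$. Set $\hat\rho=Ke^{2\lambda+2w}$. Then $-e^P\le\hat\rho\le1$ and $\|\hat\rho\|_{L^1}\le9\pi n+8\pi\le50n$, as required.

iii) \emph{The parameters.} Let $\Pi_i$ be the nearest point projection onto $Q_i$, and set
\begin{equation*}
 \hat\xi_i=\Pi_i\Big(\xi_i-\frac{\tau_i}{\varepsilon_i}\Big),\qquad
 \hat t_i=\frac{\log H_i(\xi_i)+2\lambda-2\varphi_i(\infty)-\log4}{2+4\kappa_i}.
\end{equation*}
Since $0\le\log H_i\le0.7P$, we have $-P\le\hat t_i\le-P/10$. This completes the definition of the map.

Weak-$*$ convergence in $\mathcal X$ implies uniform convergence of $G\rho$ and of the $g_i$. Hence it implies convergence of the $W_i$ in $L^{3/2}$, and the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point. If $K$ is even, the map preserves the closed convex set of reflection-invariant tuples, by uniqueness in Lemma \ref{lemma4.1}. In that case we choose the fixed point in this set.

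iv) \emph{The fixed point is a solution.} Since $I$ is a strict equilibrium, $\Lambda F_i(I)$ lies in $\Lambda V_i$ at distance at least $\Lambda/n$ from the boundary. Also $|\Lambda F_i(I)|\lesssim L^2$. By \eqref{4.5} and Lemma \ref{lemma2.1}.iii), if $\xi_i$ lies on a side of $Q_i$, then $\tau_i$ has positive component along the outer normal of that side. This contradicts $\hat\xi_i=\xi_i$. So $\xi_i$ is an interior point of $Q_i$, and $\tau_i=0$.

We have $\NN\mu_i(\xi_i+\varepsilon_i\zeta)=\NN\nu_i(\zeta)-2(1+\kappa_i)t_i$. Therefore \eqref{4.3} and the equation $\hat t_i=t_i$ give
\begin{equation*}
 \mu_i=4W_ie^{2\varphi_i(\infty)+(2+4\kappa_i)t_i}e^{2\NN\mu_i}dz=H_ie^{2\lambda+2\NN\mu_i}dz\ \hbox{ on }D_i.
\end{equation*}
Let $\mu=\rho+\sum_l\mu_l$ and $u=\lambda+G\mu$. The last identity says that $\mu=Ke^{2u}d\sigma$ on $D_i$. The same holds on $\Omega$, because $\hat\rho=\rho$. Finally, $\mu(S^2)=4\pi$ by \eqref{4.6}. As $\mu$ has bounded density, $u$ is a classical solution of \eqref{1.1}. The cores with $i\notin I$ lie in $\Omega$, where the density is at most $1$, so they have mass less than $2\pi$.
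\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Take $\delta=L^{-34}$. Part i) follows from Lemma \ref{lemma2.2}.i) and Proposition \ref{prop3.1}. Part ii) is Proposition \ref{prop4.2}. For iii) we may again replace $K$ by $K\circ M$. By Lemma \ref{lemma2.2}, the only critical points outside $D$ are the poles, and they are non-degenerate. On the cores, Lemma \ref{lemma2.1}.ii) gives $|\nabla\Phi|\ge\Lambda/n-C>0$.
\end{proof}

\section{The finite-dimensional problem}

\subsection{Exact covers as equilibria}
Passing to the direct sum of $A$ with an identity matrix does not change the number of exact covers. We may therefore assume that $N$ exceeds any given absolute constant.

\begin{proposition}\label{prop5.1}
Given $A$, one can compute in polynomial time a configuration of size $n=N^{70}$, with rational data and with $\dist(0,V_i)\ge1/n$ for all $i$, such that the following holds. If there is a weak equilibrium, then $A$ has an exact cover. Each exact cover gives a strict equilibrium, and different covers give different equilibria.
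\end{proposition}

The variable $s_l$ will be stored as a tiny vertical displacement of a long horizontal row of charges. A few charges in each row are displaced much more than the others. They can be read from a distance, at places which test the equations of $As=(1,\dots,1)$. One further row of charges ensures that no charge is missing.

\begin{proof}
i) \emph{The points.} We use three kinds of \emph{cells} $z\in\C$:
\begin{itemize}
\item the \emph{wires} $\{m+ilN^7;\ 0\le m\le N^{11}\}$, for $1\le l\le N$;
\item the \emph{tests} $kN^{10}$, for $1\le k\le N$;
\item the \emph{anchors} $-N^{11}-mN^{-13}+iN^{11}$, for $1\le m\le N^{24}$.
\end{itemize}
Here $k,l,m$ are integers. The cells of the wires and the tests are called \emph{main cells}. There are at most $2N^{12}$ of them, and each has distance at least $1$ from every other cell. For a main cell $z$ and an anchor $z'$ we have
\begin{equation}\label{5.1}
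 \Re\Gamma(z-z')\ge N^{-11}/10,\qquad\Im\Gamma(z-z')\le-N^{-11}/20.
\end{equation}
Let $F^0(z)=\sum_{z'\ne z}\Gamma(z-z')$, the sum being taken over all cells. By \eqref{5.1},
\begin{equation}\label{5.2}
 \Re F^0(z)\ge2\ \hbox{ for main cells},\qquad\Im F^0(z)\ge N^{-11}/20\ \hbox{ for anchors}.
\end{equation}

If $A_{kl}=1$, we call the cell $z=kN^{10}+ilN^7$ \emph{heavy} and give it the weight $w(z)=l^2N^9$. All other cells of the wires have weight $1$. Tests and anchors have weight $0$. Let $\eta=N^{-60}$. The points $q_i$ of the configuration are the points
\begin{equation*}
 z+i\eta w(z)s,\qquad z\hbox{ a cell},\ s\in\{0,1\}.
\end{equation*}
Thus each cell of a wire has two points, which we call its \emph{states} $s=0,1$, and every other cell has one point. All displacements are at most $N^{-49}$.

Call a set $I$ of points \emph{full} if it contains exactly one point of each cell, and then denote the chosen states by $s(z)$. Let $J(z)=\Re z^{-2}=\partial_y\Im\Gamma(z)$. For a full set, Taylor's formula shows that the force $F(z)$ at the chosen point of the cell $z$ satisfies $F(z)=F^0(z)+O(N^{-25})$ and
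\begin{equation}\label{5.3}
 \Im F(z)=\Im F^0(z)+\eta\sum_{z'\ne z}J(z-z')\big(w(z)s(z)-w(z')s(z')\big)+O(\eta N^{-14}).
\end{equation}

ii) \emph{The half-strips.} For every point of the cell $z$ let $\alpha=\Re F^0(z)-1$. For an anchor let $\beta=\Im F^0(z)$ and $\omega=N^{-20}$. For a test let
\begin{equation*}
 \beta=\Im F^0(z)+\eta N^{-5},\qquad\omega=\eta N^{-5}/2.
\end{equation*}
For the state $s$ of a cell $z$ in the wire $T$ let $\omega=\eta/2$ and
\begin{equation*}
 \beta=\Im F^0(z)+\eta s\Big(w(z)\sum_{z'\ne z}J(z-z')-\sum_{z'\in T\setminus\{z\}}J(z-z')w(z')\Big).
\end{equation*}
In all cases we have
\begin{equation}\label{5.4}
 |\beta-\Im F^0(z)|+\omega\le2N^{-20}.
\end{equation}
This is a configuration of size $n$, computable in polynomial time. By \eqref{5.2}, each half-strip has distance at least $1/n$ from $0$.

iii) \emph{Full sets.} Let $I$ be full, and let $z$ be a cell of the wire $T$. In the sum $\sum J(z-z')w(z')s(z')$, the cells of weight $1$ in the other wires contribute $O(N\cdot N^{-7})$. The at most $N^2$ heavy cells in the other wires contribute $O(N^2\cdot N^{11}\cdot N^{-14})$. So \eqref{5.3} gives
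\begin{equation}\label{5.5}
 \Im F(z)-\beta=\eta\Big(\sum_{z'\in T\setminus\{z\}}\frac{w(z')}{|z-z'|^2}\big(s(z)-s(z')\big)+O(N^{-1})\Big).
\end{equation}
All terms of this sum have the same sign. The sum vanishes if $s$ is constant on $T$. Otherwise two neighboring cells of $T$ have different states, and at these cells the sum has modulus at least $1$.

Suppose now that $s$ has the constant value $s_l$ on the $l$-th wire, for each $l$, and let $z=kN^{10}$ be a test. Each heavy cell $z'$ directly above $z$ satisfies $-J(z-z')w(z')=N^{-5}$. The other heavy cells contribute $O(N^2\cdot N^{11}\cdot N^{-20})$, and the cells of weight $1$ contribute $O(N^{-6})$. Hence
\begin{equation}\label{5.6}
 \Im F(z)-\beta=\eta N^{-5}\Big(\sum_lA_{kl}s_l-1+O(N^{-1})\Big).
\end{equation}

Note that $1/n=\eta N^{-10}$. By \eqref{5.5} and \eqref{5.6}, a full set can be a weak equilibrium only if $s$ is constant on each wire and $(s_l)$ is an exact cover. Conversely, consider the full set defined by an exact cover. It is a strict equilibrium by the same two formulas, together with $F=F^0+O(N^{-25})$.

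iv) \emph{Every weak equilibrium $I$ is full.} Suppose first that $I$ contains both points of a cell. Then the force at the upper one has imaginary part at least $N^{49}-CN^{24}$. This is impossible, since its half-strip satisfies $|\beta|+\omega\le CN^{24}$.

So $I$ contains at most one point of each cell. Let $\mathcal E$ be the set of empty cells. At an occupied cell $z$ the force is
\begin{equation*}
 F^0(z)-\sum_{z'\in\mathcal E}\Gamma(z-z')+O(N^{-25}),
\end{equation*}
and \eqref{5.4} gives
\begin{equation}\label{5.7}
 \Big|\sum_{z'\in\mathcal E}\Im\Gamma(z-z')\Big|\le3N^{-20}.
\end{equation}

Since $\Gamma$ is odd, $\sum_{i\in I}F_i(I)=0$. By \eqref{5.2}, the force at any occupied main cell has positive real part. Hence some anchor is occupied, and we apply \eqref{5.7} there. The empty anchors contribute nothing, as they lie at the same height. By \eqref{5.1}, each empty main cell contributes at least $N^{-11}/20$. So no main cell is empty. Finally we apply \eqref{5.7} at a main cell. Each empty anchor contributes at most $-N^{-11}/20$, and therefore $\mathcal E=\emptyset$.
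\end{proof}

\subsection{Approximation by polynomials}
The function $K$ has an exponentially large range. Its logarithmic factor $\phi$, however, only needs to be approximated to polynomial accuracy.

\begin{lemma}\label{lemma5.2}
Given a configuration of size $n$ with rational data, one can compute an integer polynomial $K_0$ and an integer $R>0$, in time polynomial in $n$ and in the length of the data, with the following properties. The polynomial $K_0$ is even in $X_2$ and has the sign of $X_3$ on $S^2$. Whenever $\|K-K_0\|_{C^2(S^2)}\le1$, we have $K/R\in\KK(L^{-34})$.
\end{lemma}

\begin{proof}
Extend $\phi$ to the cube $[-1,1]^3$ as $(1-\gamma(4|X|))\phi(X/|X|)$. By \eqref{2.2}, the extension has $C^3$-norm at most $CL^{26}$. Its values can be computed to any number of digits in polynomial time.

The Bernstein polynomial of degree $d$ in each variable approximates a function in $C^2$ with an error of at most $Cd^{-1/2}$ times its $C^3$-norm. Indeed, the derivatives of this polynomial are Bernstein averages of difference quotients. Take $d=L^{130}$. Round the values at the grid points to multiples of $L^{-300}$, which changes the $C^2$-norm by at most $Cd^2L^{-300}$, and symmetrize in $X_2$. We obtain a rational polynomial $\psi$ with $\|\psi-\phi\|_{C^2(S^2)}\le L^{-36}$.

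Let $T$ be the Taylor polynomial of $\exp$ of degree $L^7$. On $[-2P,2P]$, the function $T-\exp$ and its first two derivatives are bounded by $e^{-L^7}$. Hence
\begin{equation*}
 \|T(\psi)e^{-\phi}-1\|_{C^2(S^2)}\le L^{-35}.
\end{equation*}
In particular $T(\psi)>0$ on $S^2$. Let $R$ be $L^{70}$ times a common denominator of the coefficients of $T(\psi)$, and set $K_0=RX_3T(\psi)$. Since $\phi\ge-1$, by \eqref{2.2} we have $\|e^{-\phi}\|_{C^2}\le CL^{32}$, and the claim follows. The degree of $K_0$ and the length of its coefficients are bounded by a power of $L$, and $L$ is a fixed power of $n$.
\end{proof}

\subsection{Conclusion}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $K_A$ be the polynomial given by Lemma \ref{lemma5.2} for the configuration of Proposition \ref{prop5.1}. Multiplying $K$ by a positive constant only shifts the solutions of \eqref{1.1} by a constant. So Theorem \ref{thm1.3}, which we proved with $\delta=L^{-34}$, applies to every $K$ with $\|K-K_A\|_{C^2}\le1$.

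Part i) follows from Lemma \ref{lemma5.2} and Theorem \ref{thm1.3}.iii). If \eqref{1.1} has a solution for one such $K$, then there is a weak equilibrium, and hence an exact cover. This proves ii). Distinct exact covers give distinct strict equilibria, and hence distinct solutions, which are even if $K$ is. This proves iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
For the sphere, $A\mapsto K_A$ is a polynomial time reduction from the exact cover problem.

For the disc, let $\Psi(\zeta)=(2\zeta_1,1-|\zeta|^2,2\zeta_2)/(1+|\zeta|^2)$. This maps $\bar B$ conformally onto the hemisphere $\{X_2\ge0\}$. Set $f=K_A\circ\Psi$ and $j=0$. The solutions of \eqref{1.2} are then the functions
\begin{equation*}
 u\circ\Psi+\log\frac2{1+|\zeta|^2},
\end{equation*}
where $u$ solves \eqref{1.1} for $K=K_A$ on the hemisphere, with vanishing normal derivative. By reflection, these $u$ are the solutions on $S^2$ that are even in $X_2$. Theorem \ref{thm1.1} thus shows that \eqref{1.2} is solvable if and only if $A$ has an exact cover.

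A criterion as in i) would decide an NP-complete problem in polynomial time. A system of obstructions as in ii) would place the complement of an NP-complete problem in NP, which implies $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, \emph{The Nirenberg problem of prescribed Gauss curvature on $S^2$}, Comment. Math. Helv. 96 (2021), 215--274.

\bibitem{Ba} F. Barahona, \emph{On the computational complexity of Ising spin glass models}, J. Phys. A 15 (1982), 3241--3253.

\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. PDE 6 (1998), 1--38.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

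\bibitem{BE} J.-P. Bourguignon, J.-P. Ezin, \emph{Scalar curvature functions in a conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc. 301 (1987), 723--736.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. C. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. PDE 1 (1993), 205--229.

\bibitem{CY1} S.-Y. A. Chang, P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987), 215--259.

\bibitem{CY2} S.-Y. A. Chang, P. C. Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. 27 (1988), 259--296.

\bibitem{CL} W. Chen, C. Li, \emph{A necessary and sufficient condition for the Nirenberg problem}, Comm. Pure Appl. Math. 48 (1995), 657--667.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. PDE 24 (2005), 47--81.

\bibitem{DR} M. del Pino, C. Rom\'an, \emph{Large conformal metrics with prescribed sign-changing Gauss curvature}, Calc. Var. PDE 54 (2015), 763--789.

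\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.

\bibitem{JLMR} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, arXiv:2004.14680.

\bibitem{Ka} R. M. Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of computer computations, Plenum, 1972, 85--103.

\bibitem{KW} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LRR} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

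\bibitem{Mo} J. Moser, \emph{On a nonlinear problem in differential geometry}, in: Dynamical systems, Academic Press, 1973, 273--280.

\bibitem{Na} A. Nabutovsky, \emph{Einstein structures: existence versus uniqueness}, Geom. Funct. Anal. 5 (1995), 76--91.

\bibitem{NS} K. Nagasaki, T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990), 173--188.

\bibitem{OS} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to the Trudinger--Moser inequality}, Calc. Var. PDE 17 (2003), 235--255.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{Pl} D. Platt, \emph{Non-uniqueness and symmetries for the Nirenberg problem using computer assistance}, arXiv:2603.29544.

\bibitem{Ru} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, arXiv:2108.12815.

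\bibitem{St1} M. Struwe, \emph{A flow approach to Nirenberg's problem}, Duke Math. J. 128 (2005), 19--64.

\bibitem{St2} M. Struwe, \emph{The prescribed curvature flow on the disc}, Ars Inveniendi Analytica (2024), Paper No. 5.

\end{thebibliography}

\end{document}
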